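\documentclass[a4paper]{amsart}
\usepackage[left=28truemm,right=28truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[An elementary proof of the boundary Strichartz estimates]{An elementary proof of the boundary Strichartz estimates for orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the maximal-in-space Strichartz estimates for orthonormal systems due to Bez, Kinoshita and Shiraki, in all dimensions and for the full range of exponents. Its ingredients are Bessel's inequality, the non-endpoint Strichartz estimate for one function at unit frequency, and a geometric series. Neither Schatten duality nor an interpolation theorem is used. By a separate elementary argument we also obtain their maximal-in-time estimates, together with the sharpness statements.
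\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Write $Uf(t,x)=e^{it\Delta}f(x)$. This paper is about the inequality
\begin{equation}\label{e:space}
\bigg\|\sum_j\lambda_j|Uf_j|^2\bigg\|_{L^{\frac q2}_tL^\infty_x(\R\times\R^d)}\lesssim\|\lambda\|_{\ell^\beta},
\end{equation}
in which $(f_j)_j$ is orthonormal in $\dot H^s(\R^d)$ and $s=\frac d2-\frac2q$. Implicit constants may depend on the dimension and the exponents, but never on the functions, their number or the coefficients. The sum in \eqref{e:space} is the density of a system of free fermions. For $\beta=1$ the inequality amounts to a Strichartz estimate for one function (see \cite{GLNY}), and larger values of $\beta$ record a gain from orthogonality.

With a finite spatial exponent, such estimates originate in the work of Frank--Lewin--Lieb--Seiringer \cite{FLLS} and Frank--Sabin \cite{FS}, and data with regularity were treated in \cite{BHLNS}. The usual approach passes to a dual estimate in a Schatten class, which is then proved by interpolation. Our purpose is to show that none of this is needed for \eqref{e:space}.

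\subsection{Prior work on \eqref{e:space}}
Bez--Kinoshita--Shiraki \cite{BKS} proved \eqref{e:space} for $\beta<\frac q2$, in the range of $q$ given in Theorem \ref{t:space} below. Their proof combines Schatten duality, a dispersive estimate for complex powers of $|D|$, O'Neil's inequality in Lorentz spaces, bilinear real interpolation, and two analytic interpolations, one for $q\le4$ and one for $q>4$. Feng--Lee--Lee \cite{FLL} have since obtained versions with fractal measures in time, also in the framework of Schatten duality.

The endpoints are now understood as well. At $\beta=\frac q2$ the estimate is false, by \cite{BKS} for $d=1$ and by Gong \cite{Gong} for $d\ge2$. Gong--Hadama--Toyoshima \cite{GHT} showed that for $d\ge2$ it holds with the Lorentz norm $\|\lambda\|_{\ell^{q/2,1}}$ on the right, which implies the result of \cite{BKS} in those dimensions. They also proved the case $d=1$, $q=4$, $\beta<2$, which lies outside the theorem of \cite{BKS} and is not considered here. Of the earlier work, \cite{GHT} is the closest to ours, and we describe the overlap in Section \ref{s:outline}.

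\subsection{The pointwise convergence problem}
Exchanging the roles of $t$ and $x$ leads to Carleson's problem for densities, which was introduced by Bez--Lee--Nakamura \cite{BLN}. Let $U_mf(t,x)=e^{it(-\Delta)^{m/2}}f(x)$. Denote by $\mathcal M^\alpha(\B^d)$ the set of Borel probability measures $\mu$ on the unit ball such that $\mu(B(x,\delta))\le C_\mu\delta^\alpha$ for all $x$ and $\delta>0$. The relevant estimate is
\begin{equation}\label{e:time}
\bigg\|\sum_j\lambda_j|U_mf_j|^2\bigg\|_{L^1_x(\B^d,\mathrm d\mu)L^\infty_t(0,1)}\lesssim\|\lambda\|_{\ell^\beta},
\end{equation}
where the constant may also depend on $C_\mu$. It is the subject of the second theorem of \cite{BKS}, and is used there to bound the dimension of divergence sets in the manner of \cite{BBCR}. That proof, like the one of Jeong--Ko \cite{JK} for convergence along curves, interpolates between Schatten bounds for dyadic pieces of a kernel.

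\section{Main results}
The two theorems below are Theorems 2.1 and 2.2 of \cite{BKS}, except that the first also includes the known failure at $\beta=\frac q2$. Our contribution lies in the proofs, which use no result from the literature on orthonormal systems.

\subsection{Maximal-in-space estimates}
\begin{theorem}\label{t:space}
Assume either $d=1$ and $4<q<\infty$, or $d\ge2$ and $2<q<\infty$. Put $s=\frac d2-\frac2q$. Then \eqref{e:space} holds for all orthonormal systems $(f_j)_j$ in $\dot H^s(\R^d)$ and all $\lambda\in\ell^\beta$ if and only if $\beta<\frac q2$.
\end{theorem}

\subsection{Maximal-in-time estimates}
\begin{theorem}\label{t:time}
Let $d\ge1$, $0\le s<\frac d2$, $0<\alpha\le d$ and $\beta\ge1$. Consider the following two cases.
\begin{enumerate}
\item[(i)] $m>1$, $s\ge\frac d4$, and $s_*:=\frac12(d-\frac\alpha\beta)$.
\item[(ii)] $0<m<1$, and $s_*:=\max\{\frac12(d-\frac\alpha\beta),\ \frac d4-\frac12(1-m)(\frac\alpha\beta-\frac d2)\}$.
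\end{enumerate}
If $s>s_*$, then \eqref{e:time} holds for every $\mu\in\mathcal M^\alpha(\B^d)$ and all orthonormal systems in $\dot H^s(\R^d)$. If $s<s_*$, and $d=1$ in case \textup{(ii)}, then the left side of \eqref{e:time} is infinite for some $\mu\in\mathcal M^\alpha(\B^d)$, some orthonormal system and some $\lambda\in\ell^\beta$.
\end{theorem}

The proof of Theorem \ref{t:space} is complete by the end of Section \ref{s:space}. Theorem \ref{t:time} is proved in Section \ref{s:time}.

\section{Preliminaries and outline of the proof of Theorem \ref{t:space}}\label{s:outline}

\subsection{Preliminaries}
We use the unitary Fourier transform, and $\|f\|_{\dot H^s}=\||\xi|^s\widehat f\|_2$. Call a finite family $(g_j)_j$ in a Hilbert space a \emph{Bessel family} if
\[
\sum_j|\langle g_j,\phi\rangle|^2\le\|\phi\|^2\qquad\text{for all }\phi.
\]
Orthonormal families have this property, and its members satisfy $\|g_j\|\le1$. The image of a Bessel family under a linear contraction $S$ is again one, as we see on replacing $\phi$ by $S^*\phi$. For a Bessel family in an $L^2$ space,
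\begin{equation}\label{e:HS}
\bigg\|\sum_jg_j(x)\overline{g_j(y)}\bigg\|_{L^2_{x,y}}^2=\sum_{i,j}|\langle g_i,g_j\rangle|^2\le\sum_j\|g_j\|_2^2.
\end{equation}

We also recall the standard reduction to equal coefficients. Let $\|\cdot\|$ be the mixed norm in \eqref{e:space}, and suppose that
\begin{equation}\label{e:equal}
\bigg\|\sum_{j=1}^N|Uf_j|^2\bigg\|\lesssim N^\theta
\end{equation}
for all $N$ and all orthonormal families of size $N$. Reorder the terms so that $|\lambda_j|$ is non-increasing, and apply \eqref{e:equal} to each block $2^n\le j<2^{n+1}$. This gives
\begin{equation}\label{e:blocks}
\bigg\|\sum_j\lambda_j|Uf_j|^2\bigg\|\lesssim\sum_{n\ge0}2^{n\theta}|\lambda_{2^n}|\le\|\lambda\|_{\ell^\beta}\sum_{n\ge0}2^{n(\theta-\frac1\beta)}.
\end{equation}
It is therefore enough to prove \eqref{e:equal} for some $\theta<\frac1\beta$. The same applies to \eqref{e:time}.

\subsection{Outline of the proof}
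Since $\beta<\frac q2$ is an open condition, we can afford to lose a factor $N^\varepsilon$. We use this freedom to replace every estimate for orthonormal systems by one for a single function. At unit frequency the density is bounded, by Bessel's inequality. When $d\ge2$, its $L^r_tL^\infty_x$ norm for $r$ just above $1$ is estimated term by term. When $d=1$, the density is the restriction to the diagonal of one solution of a Schr\"odinger equation in two variables, and this handles $r$ just above $2$. Finally, at each time $t$ we use the first bound for low frequencies and the second for high frequencies, with a threshold depending on $t$.

The individual devices have precedents. The use of Bessel's inequality at a fixed frequency appears in \cite{BHLNS}. Splitting the frequencies at a threshold that depends on the point is the idea of Rumin's proof of the Lieb--Thirring inequality \cite{Rumin}, and a dyadic version was given by Sabin \cite{Sabin}. In the present setting it enters \cite{GHT} through a vector-valued Besov interpolation inequality \cite[Lemma 2.2]{GHT}, and \eqref{e:pointwise} below is an inequality of that type. Treating a density matrix as one function of twice as many variables is familiar from, for example, \cite{CHP}. What we add is the observation that the non-endpoint scalar estimate is a sufficient input for this scheme in every dimension, including $d=1$ and $d=2$.

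\section{Proof of Theorem \ref{t:space}}\label{s:space}
Put $p=\frac q2$, so that $s=\frac d2-\frac1p$. Let $\nu=1$ if $d\ge2$ and $\nu=2$ if $d=1$. The hypothesis on $q$ is then $\nu<p<\infty$, and it implies $0<s<\frac d2$.

\subsection{Estimates at unit frequency}
The first lemma is classical. We include its proof for completeness.

\begin{lemma}\label{l:scalar}
Let $n\ge2$, $2<b<\infty$ and $Q(\xi)=\pm\xi_1^2\pm\dots\pm\xi_n^2$, with any choice of signs. If $\widehat g$ is supported in $[-2,2]^n$, then
\[
\|e^{itQ(D)}g\|_{L^b_tL^\infty_x(\R\times\R^n)}\lesssim\|g\|_2.
\]
\end{lemma}

\begin{proof}
Choose a real $\chi\in C_0^\infty(\R^n)$ equal to $1$ on $[-2,2]^n$, and let $Tg=e^{itQ(D)}\chi(D)g$. Then $TT^*$ is convolution on $\R^{1+n}$ with
\[
K(t,x)=(2\pi)^{-n}\int e^{i(x\cdot\xi+tQ(\xi))}\chi(\xi)^2\dd\xi.
\]
This function is bounded. Also, $K(t,\cdot)$ is the result of applying $e^{itQ(D)}$, whose kernel has modulus $(4\pi|t|)^{-n/2}$, to a fixed Schwartz function. Hence
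\begin{equation}\label{e:disp}
|K(t,x)|\lesssim(1+|t|)^{-\frac n2}.
\end{equation}
The right side belongs to $L^{b/2}(\R)$. By Young's inequality in $t$, we get $\|T^*F\|_2^2=\langle TT^*F,F\rangle\lesssim\|F\|_{L^{b'}_tL^1_x}^2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:unit}
Let $(g_j)_j$ be a Bessel family in $L^2(\R^d)$ with Fourier supports in $\{|\xi|\le2\}$. Set
\[
M=\sum_j\|g_j\|_2^2,\qquad\omega(t)=\sup_x\sum_j|Ug_j(t,x)|^2.
\]
Then $\omega\lesssim1$, and $\int_\R\omega^r\dd t\lesssim M^{r/\nu}$ whenever $\nu<r<\infty$.
\end{lemma}

\begin{proof}
We have $Ug_j(t,x)=\langle g_j,\phi\rangle$, where $\widehat\phi(\xi)=(2\pi)^{-d/2}e^{-i(x\cdot\xi-t|\xi|^2)}\mathbf 1_{\{|\xi|\le2\}}$. Since $\|\phi\|_2\lesssim1$, the Bessel property gives $\omega\lesssim1$.

If $d\ge2$, the triangle inequality and Lemma \ref{l:scalar} with $b=2r$ give
\[
\|\omega\|_r\le\sum_j\|Ug_j\|_{L^{2r}_tL^\infty_x}^2\lesssim M.
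\]
If $d=1$, let $G(x,y)=\sum_jg_j(x)\overline{g_j(y)}$. Its Fourier transform is supported in $[-2,2]^2$, and
\[
e^{it(\partial_x^2-\partial_y^2)}G(x,y)=\sum_jUg_j(t,x)\overline{Ug_j(t,y)}.
\]
This function is continuous, so setting $y=x$ shows that $\omega(t)$ is at most its $L^\infty(\R^2)$ norm. Lemma \ref{l:scalar} with $n=2$ and $b=r$, followed by \eqref{e:HS}, gives $\|\omega\|_r\lesssim\|G\|_2\le M^{1/2}$.
\end{proof}

\subsection{Proof of \eqref{e:space} for $\beta<\frac q2$}\label{s:sum}
Fix $r\in(\nu,p)$ so close to $\nu$ that $\theta:=\frac r{\nu p}<\frac1\beta$. Let $f_1,\dots,f_N$ be orthonormal in $\dot H^s$, and put
\[
\rho(t)=\bigg\|\sum_{j=1}^N|Uf_j(t,\cdot)|^2\bigg\|_{L^\infty_x}.
\]
By \eqref{e:blocks}, it suffices to show that $\|\rho\|_p\lesssim N^\theta$.

For $k\in\Z$, let $P_k$ be the Fourier projection onto $\{2^k\le|\xi|<2^{k+1}\}$, and define $g_{j,k}$ by
\[
P_kf_j(x)=2^{\frac kp}g_{j,k}(2^kx).
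\]
Then $\|g_{j,k}\|_2=2^{ks}\|P_kf_j\|_2\le\|P_kf_j\|_{\dot H^s}$. So for each $k$ the linear map $f_j\mapsto g_{j,k}$ is a contraction, and $(g_{j,k})_j$ is a family as in Lemma \ref{l:unit}. Denote the associated quantities by $M_k$ and $\omega_k$. The same inequality gives $\sum_kM_k\le N$. Define
\[
B(t)=\sum_{k\in\Z}4^k\omega_k(4^kt)^r.
\]
By Lemma \ref{l:unit}, and because $r/\nu\ge1$,
\begin{equation}\label{e:B}
\int_\R B\dd t=\sum_k\int_\R\omega_k^r\dd t\lesssim\sum_kM_k^{r/\nu}\le N^{r/\nu}.
\end{equation}

Now fix $t$ with $B(t)<\infty$. We have
\[
Uf_j(t,x)=\sum_k2^{\frac kp}Ug_{j,k}(4^kt,2^kx),
\]
with convergence in $\dot H^s\subset L^2_{\mathrm{loc}}$, and hence for almost every $x$ along a subsequence of the partial sums. Apply the triangle inequality in $\ell^2_j$. Then use $\omega_k\lesssim1$ when $4^k\le B(t)$, and $\omega_k(4^kt)\le(4^{-k}B(t))^{1/r}$ otherwise. Since $r<p$, we obtain
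\begin{equation}\label{e:pointwise}
\rho(t)^{\frac12}\le\sum_k2^{\frac kp}\omega_k(4^kt)^{\frac12}
\lesssim\sum_{4^k\le B(t)}2^{\frac kp}+B(t)^{\frac1{2r}}\sum_{4^k>B(t)}2^{k(\frac1p-\frac1r)}
\lesssim B(t)^{\frac1{2p}}.
\end{equation}
(If $B(t)=0$, every $\omega_k(4^kt)$ vanishes.) Thus $\rho^p\lesssim B$, and \eqref{e:B} gives $\|\rho\|_p\lesssim N^\theta$. \qed

\subsection{Failure of \eqref{e:space} for $\beta\ge\frac q2$}
Let $V\subset\dot H^s$ be a finite-dimensional space of functions with compactly supported Fourier transforms. If $(f_j)_j$ is an orthonormal basis of $V$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:span}
\sum_j|Uf_j(t,x)|^2\ge|Uh(t,x)|^2\qquad\text{for every unit vector }h\in V.
\end{equation}
The same holds for $U_m$. So in constructing examples there is no need to make the wave packets orthogonal.

Let $h\in\dot H^s$ be the unit vector with $\widehat h=c\mathbf 1_{\{1\le|\xi|<2\}}$, $c>0$. For $|t|\le\frac14$ the phase $t|\xi|^2$ has modulus at most $1$ on this annulus, so $|Uh(t,0)|\gtrsim1$. The unit vectors $h_k=2^{k/p}h(2^k\cdot)$ therefore satisfy $|Uh_k(t,0)|^2\gtrsim4^{k/p}$ for $|t|\le4^{-k-1}$. For $k\ge1$ let
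\[
V_k=\operatorname{span}\{e^{-i\tau\Delta}h_k:\tau=4^{-k-1}l,\ l=1,\dots,4^{k+1}\}.
\]
These spaces have disjoint Fourier supports, so they are mutually orthogonal. Form $(f_j)_j$ from an orthonormal basis of each $V_k$, and give the basis vectors of $V_k$ the coefficient $k^{-1}4^{-k/p}$. Then $\sum_j\lambda_j^p\le4\sum_kk^{-p}<\infty$, so $\lambda\in\ell^\beta$ for all $\beta\ge p$. On the other hand, \eqref{e:span} gives
\[
\sum_j\lambda_j|Uf_j(t,0)|^2\gtrsim\sum_{k\ge1}\frac1k=\infty\qquad(0\le t\le1).
\]
The terms are non-negative and continuous in $x$, so the $L^\infty_x$ norm of the sum is infinite for each such $t$. This completes the proof of Theorem \ref{t:space}. \qed

\section{On the maximal-in-time estimates}\label{s:time}
Throughout this section $m$ and $s$ are as in Theorem \ref{t:time}. Put $a=d-2s\in(0,d]$ and
\[
\sigma=\begin{cases}a&\text{if }a\le\frac d2,\\[2pt]\frac d2+\frac{a-d/2}{1-m}&\text{if }a>\frac d2.\end{cases}
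\]
The second case occurs only when $m<1$, and always $\sigma\ge a$. The conditions $s>s_*$ and $s<s_*$ are equivalent to $\sigma<\frac\alpha\beta$ and $\sigma>\frac\alpha\beta$ respectively.

\subsection{Two lemmas}
The first lemma is related by duality to Russo's Hausdorff--Young inequality for integral operators \cite{Russo}. Its proof splits a kernel into a bounded part and a Hilbert--Schmidt part, an idea which goes back to Cwikel \cite{Cwikel} and was used for Strichartz estimates by Hadama--Toyoshima \cite{HT}. Here the density itself determines the splitting.

\begin{lemma}\label{l:gram}
Let $\mu$ be a finite measure, and let $x\mapsto e_x$ be a bounded measurable map into a separable Hilbert space $H$. For $1\le r\le2$ put
\[
K(x,y)=|\langle e_y,e_x\rangle|,\qquad A=\sup_x\int K(x,y)^r\dd\mu(y).
\]
If $(g_j)_j$ is a Bessel family in $H$, $M=\sum_j\|g_j\|^2$ and $\rho(x)=\sum_j|\langle g_j,e_x\rangle|^2$, then
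\[
I:=\int\rho^r\dd\mu\le3AM.
\]
\end{lemma}

\begin{proof}
Note that $I<\infty$. Define $T:H\to L^2(\mu)$ by $Tg(x)=\rho(x)^{\frac{r-1}2}\langle g,e_x\rangle$, with $0^0=1$. The kernel of $TT^*$ has modulus $b^{r-1}K$, where $b(x,y)=\sqrt{\rho(x)\rho(y)}$. Write the polar decomposition as $T=(TT^*)^{1/2}S$, with $S$ a contraction. Then $h_j=Sg_j$ is a Bessel family with $\sum_j\|h_j\|_2^2\le M$. Setting $\Gamma(x,y)=\sum_jh_j(x)\overline{h_j(y)}$, we have
\[
I=\sum_j\|Tg_j\|_2^2=\sum_j\langle TT^*h_j,h_j\rangle\le\iint b^{r-1}K|\Gamma|\dd\mu\dd\mu.
\]
Considering the cases $b\le K$ and $b>K$ shows that $b^{r-1}K\le K^r+(bK)^{r/2}$. Moreover $K$ is symmetric, and
\[
2|\Gamma(x,y)|\le\sum_j\big(|h_j(x)|^2+|h_j(y)|^2\big),\qquad2b(x,y)^r\le\rho(x)^r+\rho(y)^r.
\]
Hence $\iint K^r|\Gamma|\le AM$ and $\iint(bK)^r\le AI$. By the Cauchy--Schwarz inequality and \eqref{e:HS},
\[
I\le AM+(AI)^{\frac12}M^{\frac12}\le\tfrac32AM+\tfrac12I.\qedhere
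\]
\end{proof}

The second lemma is a standard kernel bound of the kind used by Sj\"olin \cite{Sjolin} and Walther \cite{Walther}; it also appears in \cite[Section 6]{BKS}. Fix a non-negative $\psi\in C_0^\infty(\{\frac12<|\xi|<2\})$ with $\sum_{k\in\Z}\psi(2^{-k}\xi)=1$ for $\xi\ne0$. Let $\chi_n(\xi)=\sum_{k\le n}\psi(2^{-k}\xi)$.

\begin{lemma}\label{l:kernel}
Uniformly in $n\in\Z$, $0<|x|\le2$ and $|t|\le1$,
\[
\bigg|\int_{\R^d}e^{i(x\cdot\xi+t|\xi|^m)}|\xi|^{-2s}\chi_n(\xi)\dd\xi\bigg|\lesssim|x|^{-\sigma}.
\]
\end{lemma}

\begin{proof}
The integral equals $\sum_{k\le n}2^{ka}J(2^kx,2^{mk}t)$, where
\[
J(y,\tau)=\int e^{i(y\cdot\xi+\tau|\xi|^m)}|\xi|^{-2s}\psi(\xi)\dd\xi.
\]
The Fourier transform of a smooth compactly supported density on a hypersurface in $\R^{d+1}$ with non-vanishing Gaussian curvature decays to order $\frac d2$ \cite[Chapter VIII, \S3]{Stein}. As $m\ne1$, this applies to the graph of $|\xi|^m$ and gives $|J(y,\tau)|\lesssim(1+|y|)^{-d/2}$. There is also a constant $C=C(m)$ such that, unless $C^{-1}|y|\le|\tau|\le C|y|$, the gradient of the phase is $\gtrsim|y|+|\tau|$ on the support of $\psi$. In that case integration by parts gives $|J(y,\tau)|\lesssim(1+|y|)^{-d-1}$.

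The terms to which the latter bound applies contribute at most a constant times
\[
\sum_k2^{ka}(1+2^k|x|)^{-d-1}\lesssim|x|^{-a}\lesssim|x|^{-\sigma}.
\]
The other terms satisfy $2^{k(1-m)}\sim|t|/|x|$, so there are $O(1)$ of them. Each is $\lesssim2^{ka}(1+2^k|x|)^{-d/2}$. If $a\le\frac d2$, this is at most $|x|^{-a}$. If $a>\frac d2$, then $m<1$ and $2^k\lesssim|x|^{-1/(1-m)}$, so it is at most $2^{k(a-d/2)}|x|^{-d/2}\lesssim|x|^{-\sigma}$.
\end{proof}

\subsection{Proof of \eqref{e:time} for $s>s_*$}
\begin{proposition}\label{p:time}
Let $\mu\in\mathcal M^\alpha(\B^d)$, $1\le r\le2$ and $\sigma r<\alpha$. Every Bessel family $f_1,\dots,f_N$ in $\dot H^s$ satisfies
\[
\int\sup_{0<t<1}\sum_{j=1}^N|U_mf_j(t,x)|^2\dd\mu(x)\lesssim N^{\frac1r}.
\]
\end{proposition}

\begin{proof}
Suppose first that each $\widehat f_j$ has compact support. Then $U_mf_j$ is continuous. By monotone convergence, we may replace the supremum by evaluation at a measurable function $t(x)\in(0,1)$ taking finitely many values. In $H=L^2(\R^d)$ let
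\[
g_j=|\xi|^s\widehat f_j,\qquad e_x(\xi)=(2\pi)^{-\frac d2}e^{-i(x\cdot\xi+t(x)|\xi|^m)}|\xi|^{-s}\chi_n(\xi)^{\frac12}.
\]
For large $n$ we have $\langle g_j,e_x\rangle=U_mf_j(t(x),x)$. Lemma \ref{l:kernel} gives $K(x,y)\lesssim|x-y|^{-\sigma}$ on $\B^d\times\B^d$. As $\mu$ has no atoms, it follows that $A\lesssim\sum_{l\ge-1}2^{l(\sigma r-\alpha)}\lesssim1$. Lemma \ref{l:gram} and H\"older's inequality now give the claim.

The case $N=1$ shows that $U_m$ extends continuously from such data to a map $\dot H^s\to L^2(\mathrm d\mu;C[0,1])$. As usual, this extension defines $U_mf$ at $\mu$-almost every point. Frequency truncations of a Bessel family are Bessel families, so the general case follows by taking limits.
\end{proof}

Now assume $\sigma<\frac\alpha\beta$. By \eqref{e:blocks}, we need a bound $N^\theta$ with $\theta<\frac1\beta$ for orthonormal families of size $N$. If $\beta<2$, apply Proposition \ref{p:time} with $r$ slightly larger than $\beta$.

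If $\beta\ge2$, then $a\le\sigma<\frac\alpha\beta$, so we can choose $a_0$ with
\[
a\le\tfrac{a\beta}2<a_0<\tfrac\alpha2.
\]
Put $s_0=\frac12(d-a_0)\in(\frac d4,s)$. At regularity $s_0$ the exponent $\sigma$ equals $a_0$, so Proposition \ref{p:time} holds there with $r=2$. Write $f_j=f_j'+f_j''$, where $f_j'$ is the part with frequencies $|\xi|\le R$. Bessel's inequality gives
\[
\sum_j|U_mf_j'(t,x)|^2\lesssim\int_{|\xi|\le R}|\xi|^{-2s}\dd\xi\sim R^a.
\]
The map $f\mapsto R^{s-s_0}f''$ is a contraction from $\dot H^s$ to $\dot H^{s_0}$, and $2(s-s_0)=a_0-a$. Therefore
\[
\int\sup_{0<t<1}\sum_{j=1}^N|U_mf_j|^2\dd\mu\lesssim R^a+R^{a-a_0}N^{\frac12}.
\]
Taking $R=N^{1/(2a_0)}$ gives the required bound with $\theta=\frac a{2a_0}<\frac1\beta$. \qed

\subsection{Necessary conditions}
Assume $\sigma>\frac\alpha\beta$, and that $d=1$ if $m<1$. We use the usual wave packets, as in \cite{BKS}. For every small $\delta>0$ there is a unit vector $h\in\dot H^s$, with $\widehat h$ compactly supported, such that
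\begin{equation}\label{e:packet}
\sup_{0<t<1}|U_mh(t,x)|^2\gtrsim\delta^{-\sigma}\qquad\text{on an open ball of radius }\delta.
\end{equation}
If $a\le\frac d2$, take $\widehat h=c\,\delta^{\frac d2+s}\mathbf 1_{\{|\xi|\le1/\delta\}}$. Then $|h(x)|^2\gtrsim\delta^{-a}$ for $|x|<\delta$, and we let $t\to0$.

If $a>\frac d2$, then $m<1$ and $d=1$. Define $R\ge1$ by $mR^{m-1}=2\delta$, put $L=R^{1-m/2}$, and take $\widehat h=c\mathbf 1_{[R,R+L]}$ with $c\sim R^{-s}L^{-1/2}$. Let $0<t<1$ and $x=-2\delta t$. By Taylor's theorem, the phase $x\xi+t\xi^m$ varies by at most $R^{m-2}L^2=1$ on $[R,R+L]$. Hence $|U_mh(t,x)|^2\gtrsim R^{-2s}L=R^{a-m/2}\sim\delta^{-\sigma}$, which proves \eqref{e:packet} on $(-2\delta,0)$.

Choose $\mu\in\mathcal M^\alpha(\B^d)$ whose support can be covered by $O(\delta^{-\alpha})$ balls of radius $\delta$ for every $\delta\le1$. For example, take a suitable dilate of the product of $d$ copies of the two-piece self-similar Cantor measure with ratio $2^{-d/\alpha}$; for $\alpha=d$ this is Lebesgue measure on a cube. For each large $k$, take $O(2^{k\alpha})$ translates of the packet with $\delta=2^{-k}$, whose balls cover the support of $\mu$. Let $V_k$ be the span of all the packets chosen up to stage $k$, so that $\dim V_k\lesssim2^{k\alpha}$.

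By the Gram--Schmidt process there is an orthonormal system $(f_j)_{j\ge1}$ whose first $\dim V_k$ members span $V_k$ for each $k$. Let $\lambda_j=j^{-\theta}$ with $\frac1\beta<\theta<\frac\sigma\alpha$, so that $\lambda\in\ell^\beta$. By \eqref{e:span} and \eqref{e:packet}, at every point of the support of $\mu$,
\[
\sup_{0<t<1}\sum_j\lambda_j|U_mf_j(t,x)|^2\gtrsim2^{k(\sigma-\alpha\theta)}.
\]
Letting $k\to\infty$ completes the proof of Theorem \ref{t:time}. \qed

\begin{remark}
For $d\ge2$, Lemma \ref{l:gram} removes the loss in Section \ref{s:space}, and so recovers the critical estimate of \cite{GHT}. Take $1<r<\min\{p,2\}$. In the setting of Lemma \ref{l:unit}, let $x(t)$ be measurable and let $e_t$ represent the functional $g\mapsto U\chi(D)g(t,x(t))$, with $\chi$ as in Lemma \ref{l:scalar}. By \eqref{e:disp} we have $|\langle e_t,e_{t'}\rangle|\lesssim(1+|t-t'|)^{-d/2}$. So Lemma \ref{l:gram} applies on any bounded time interval with $A\lesssim1$, uniformly in the interval and in $x(\cdot)$. This gives $\int_\R\omega^r\dd t\lesssim M$. Then \eqref{e:B} improves to $\int B\lesssim N$, and \eqref{e:pointwise} yields \eqref{e:equal} with $\theta=\frac2q$. The first inequality in \eqref{e:blocks} is now \eqref{e:space} with $\|\lambda\|_{\ell^{q/2,1}}$ on the right.
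\end{remark}

\end{document}
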